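\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{An elementary proof of the $L^{16/5}$ Schr\"odinger maximal
estimate along tangential curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Li and Wang proved that the Schr\"odinger maximal
operator along an $\alpha$-H\"older curve in $\R^2\times\R$, $1/2\le\alpha<1$,
maps $H^s$ to $L^{3.2}_{\rm loc}$ for $s>3/8$, uniformly in the curve. We give
a short, self-contained proof, in which the loss $R^{\varepsilon}$ at frequency
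$R$ becomes a power of $\log R$. The main step estimates a fourth-order trace
by a change of variables, the Cauchy--Schwarz inequality and Plancherel's
theorem. No wave packets, polynomial partitioning, decoupling or restriction
theorems are used.

\tableofcontents

\section{Introduction}

For a function $f$ on $\R^n$ with unitary Fourier transform $\hat f$, put
\[
e^{it\Delta}f(x):=(2\pi)^{-n/2}\int_{\R^n}e^{ix\cdot\xi+it|\xi|^2}\hat f(\xi)\,d\xi .
\]
With this sign convention, which is that of \cite{LW}, $u=e^{it\Delta}f$
solves the Schr\"odinger equation $i\partial_tu=\Delta u$ with initial datum
$f$. Carleson \cite{C} asked which Sobolev spaces $H^s(\R^n)$ guarantee that
$u(x,t)\to f(x)$ almost everywhere as $t\to0$. The threshold is
$s=\frac{n}{2(n+1)}$, see \cite{C,DK,B,DGL,DZ}. In the plane, the range
$s>3/8$ had been reached earlier by Lee \cite{L}, using the bilinear method of
Tao \cite{T}.

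The same question can be asked when $(x,0)$ is approached along a curve.
Lee--Rogers \cite{LR} showed that $C^1$ curves behave like vertical lines. A
curve which is only H\"older continuous may be tangent to the hyperplane $t=0$.
Such curves were treated by Cho--Lee--Vargas \cite{CLV} for $n=1$ and by
Li--Wang \cite{LW} for $n=2$. The planar theorem of Li and Wang is the subject
of this paper. We state it in Subsection \ref{A} and reduce it to an estimate
for measures in Subsection \ref{B}.

\subsection{The maximal estimate along tangential curves in $\R^2\times\R$}\label{A}

Fix $\alpha\in[1/2,1)$ and $C_\alpha\ge1$. Let $\Gamma_\alpha$ be the class of
maps $\gamma:[0,1]\to\R^2$ with
$|\gamma(t)-\gamma(t')|\le C_\alpha|t-t'|^\alpha$ for all $t,t'$, and write
\[
\mathcal M_\gamma f(x):=\sup_{0<t<1}|e^{it\Delta}f(x+\gamma(t))|,
\qquad p:=\frac{16}{5}=3.2 .
\]

\begin{theorem}[{\cite[Theorem 1.8]{LW}}]\label{main}
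For every $\varepsilon>0$ there is a constant $C$, depending only on
$\varepsilon$ and $C_\alpha$, such that
\[
\|\mathcal M_\gamma f\|_{L^p(B(0,1))}\le C\|f\|_{H^{3/8+\varepsilon}(\R^2)}
\]
for all $\gamma\in\Gamma_\alpha$ and all $f\in H^{3/8+\varepsilon}(\R^2)$.
\end{theorem}

When $\gamma(0)=0$, almost everywhere convergence along $(x+\gamma(t),t)$
follows for $s>3/8$ by density.

The proof in \cite{LW} adapts wave packets, broad norms and polynomial
partitioning to the curve. Later, Cao--Miao \cite{CM} obtained the $L^2$
maximal estimate for $s>\frac n{2(n+1)}$ along a class of curves which are
smooth for $t>0$. Minguill\'on \cite{M} gave a short proof of this for all
$\alpha$-H\"older curves with $\alpha\ge1/2$; see \cite{MSV} for $\alpha<1/2$.
He observed that shifting a set along the rescaled curve preserves its ball
condition, so that the fractal $L^2$ estimate of Du--Zhang \cite{DZ} applies.

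Combined with time localization, his observation also reduces Theorem
\ref{main} to known weighted restriction theorems. One may quote the $L^3$
estimate \cite[Theorem 1.4]{DGOWWZ}, which rests on polynomial partitioning
and decoupling. One may also start from Erdo\u{g}an's weighted version
\cite{E} of Tao's bilinear theorem, which leads to the exponent $16/5$ and
rests on the wave packet and tube-counting argument of \cite{T}. In each of
these routes the difficulty lies in the quoted theorem. We shall instead prove
the required weighted estimate directly. The argument does not reach the
exponent $3$ of \cite{DGL,DGOWWZ}, but at $p=16/5$ it gives a little more than
Theorem \ref{main}.

\begin{theorem}\label{dyadic}
If $\gamma\in\Gamma_\alpha$, $R\ge2$ and $\supp\hat f\subset B(0,R)$, then
\[
\|\mathcal M_\gamma f\|_{L^p(B(0,1))}
\lesssim C_\alpha^{5/8}R^{3/8}(\log R)^{7/16}\|f\|_2 .
\]
\end{theorem}

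Theorem \ref{main} follows by applying this to the Littlewood--Paley pieces
$f_k$ of $f$ and summing, since $\sum_k k^{7/16}2^{-k\varepsilon}<\infty$. The
same sum shows that $\sum_ke^{it\Delta}f_k(x+\gamma(t))$ converges uniformly
in $t$ for almost every $x$, which gives $\mathcal M_\gamma f$ its meaning for
rough $f$.

\subsection{Reduction to an estimate for measures}\label{B}

Write $z=(x,t)\in\R^2\times\R$, $\tilde\xi=(\xi,|\xi|^2)$ and
\[
Eg(z):=\int_{\R^2}e^{iz\cdot\tilde\xi}g(\xi)\,d\xi .
\]
We call a compactly supported positive Borel measure $\mu$ on $\R^3$
\emph{admissible} if
\[
\mu(Q)\le r^2\quad\text{for every axis-parallel cube $Q$ of side $r\ge1$.}
\]
Its total mass is denoted by $|\mu|$. The restriction of an admissible measure
to a Borel set is again admissible.

\begin{theorem}\label{weighted}
If $\mu$ is admissible and $\supp g\subset B(\xi_0,M^{-1})\subset B(0,1)$, then
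\[
\|Eg\|_{L^p(\mu)}\lesssim M^{-1/16}\log^{7/16}(2+|\mu|)\,\|g\|_2 .
\]
\end{theorem}

We need only the case $M=1$. The gain in $M$ corresponds to the one in
\cite[Theorem 1.11]{LW}. The next argument is Minguill\'on's observation,
written for measures. Since Theorem \ref{weighted} is global in space-time, no
time localization is required.

\begin{proof}[Proof of Theorem \ref{dyadic} from Theorem \ref{weighted}]
Let $g(\xi)=R\hat f(R\xi)$, so that $\|g\|_2=\|f\|_2$ and
$e^{it\Delta}f(x)=(2\pi)^{-1}R\,Eg(Rx,R^2t)$. By continuity, the supremum
defining $\mathcal M_\gamma f$ may be taken over rational $t$. Hence there is a
measurable function $t(x)\in(0,1)$ with
\[
\mathcal M_\gamma f(x)\le R\,|Eg(Z(x))|,\qquad
Z(x):=\bigl(Rx+R\gamma(t(x)),\,R^2t(x)\bigr).
\]
Suppose that $Z(x)$ and $Z(x')$ lie in a cube $Q$ of side $r\ge1$. Then
$|t(x)-t(x')|\le\min\{1,rR^{-2}\}$, and $\alpha\ge1/2$ gives
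\[
R|x-x'|\le\sqrt2\,r+C_\alpha R\,(rR^{-2})^{1/2}\le3C_\alpha r .
\]
So $Z^{-1}(Q)$ has area at most $30C_\alpha^2R^{-2}r^2$. Let $\mu$ be the
image under $Z$ of the measure $(30C_\alpha^2)^{-1}R^2\,dx$ on $B(0,1)$. It is
admissible, $|\mu|\le R^2$, and
\[
\|\mathcal M_\gamma f\|_{L^p(B(0,1))}
\lesssim C_\alpha^{2/p}R^{1-2/p}\|Eg\|_{L^p(\mu)} .
\]
Since $2/p=5/8$, Theorem \ref{weighted} finishes the proof.
\end{proof}

We now describe the method. In Section \ref{S2}, Theorem \ref{weighted} is
reduced to a bound for the form $\int Eg_1\overline{Eg_2}\,d\mu$ with
separated frequencies. This step is the Whitney decomposition of
Tao--Vargas--Vega \cite{TVV}, with the measure rescaled as in
\cite{E,DGOWWZ}. In Section \ref{S3} we regard the form as an operator $T$ and
estimate $\tr(T^*T)^2$. This trace is a quadratic expression in
$\mu\otimes\mu$, and Lemma \ref{key} shows that a pair of points at times
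$t,t'$ contributes with the weight $(1+|t-t'|)^{-1}$. That is enough except on
time intervals which carry too much mass. These intervals have small total
length, so their contribution can be absorbed.

Schatten norms of such operators were used for orthonormal systems by
Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Bez--Lee--Nakamura \cite{BLN},
and higher traces were used to count large values by Guth--Maynard \cite{GM}.
The plan of treating distant interactions in $L^2$ and nearby ones by the
estimate being proved goes back to Wolff \cite{W} and Tao \cite{T}. The new
ingredients, as far as we know, are Lemma \ref{key} and its use in Subsection
\ref{absorb}.

\medskip
\noindent\textbf{Conventions}: The constants in $\lesssim$ and $O(\cdot)$ are
absolute unless stated otherwise. For a finite measure or integrable function
$H$ we write $\check H(\zeta)=\int e^{iz\cdot\zeta}\,dH(z)$. The
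Hilbert--Schmidt norm is $\|\cdot\|_{HS}$.

\section{Proof of Theorem \ref{weighted}}\label{S2}

We use the following estimate, which is proved in Section \ref{S3}.

\begin{theorem}\label{bilinear}
Let $\omega\in\R^2$ with $10\le|\omega|\le22$. Suppose that $g_1$ is supported
in $\omega+[-\frac12,\frac12]^2$ and $g_2$ in $[-\frac12,\frac12]^2$. Then for
every admissible $\mu$,
\[
\Bigl|\int Eg_1\overline{Eg_2}\,d\mu\Bigr|
\lesssim|\mu|^{3/8}\log^{1/4}(2+|\mu|)\,\|g_1\|_2\|g_2\|_2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{weighted}]
Put $N=2+|\mu|$. Given $\xi\ne\eta$, take the largest $\ell\in2^{\mathbb Z}$
for which the half-open dyadic squares $\tau\ni\xi$, $\tau'\ni\eta$ of side
$\ell$ have centers $c,c'$ with $|c-c'|\ge10\ell$. By maximality,
$|c-c'|\le22\ell$. The products $\tau\times\tau'$ so obtained partition
$\{\xi\neq\eta\}$, and each square occurs in $O(1)$ of them. With
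$g_\tau=g\mathbf 1_\tau$ we have
\[
\int|Eg|^2\,d\mu=\sum_{(\tau,\tau')}\int Eg_\tau\overline{Eg_{\tau'}}\,d\mu .
\]
If both squares meet $B(\xi_0,M^{-1})$, then $\ell\le M^{-1}$ and $|c'|\le2$.

Fix such a pair and set
\[
g_1(\xi)=\ell g_\tau(c'+\ell\xi),\quad g_2(\xi)=\ell g_{\tau'}(c'+\ell\xi),
\quad\Phi(x,t)=(\ell(x+2tc'),\ell^2t).
\]
The $L^2$ norms are unchanged, and
$Eg_\tau\overline{Eg_{\tau'}}=\ell^2(Eg_1\overline{Eg_2})\circ\Phi$. The
preimage under $\Phi$ of a cube of side $r\ge1$ has height $r/\ell^2$. Cutting
it into pieces of height $r/\ell$, we cover it by $1/\ell$ cubes of side
$5r/\ell$. Therefore $\frac{\ell^3}{25}\Phi_*\mu$ is admissible, and Theorem
\ref{bilinear} with $\omega=(c-c')/\ell$ yields
\[
\Bigl|\int Eg_\tau\overline{Eg_{\tau'}}\,d\mu\Bigr|
\lesssim\ell^{2-3}(\ell^3|\mu|)^{3/8}(\log N)^{1/4}\|g_\tau\|_2\|g_{\tau'}\|_2 .
\]
The total power of $\ell$ is $1/8$. Sum over the pairs of side $\ell$ by
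Cauchy--Schwarz, and then over $\ell\le M^{-1}$. This gives
\begin{equation}\label{L2}
\int|Eg|^2\,d\mu\lesssim M^{-1/8}|\mu|^{3/8}(\log N)^{1/4}\|g\|_2^2 .
\end{equation}

Normalize $\|g\|_2=M^{1/16}$, so that $|Eg|\le\|g\|_1\le2$. We apply
\eqref{L2} to the restriction of $\mu$ to $X_\lambda=\{|Eg|>\lambda\}$ and get
$\lambda^2\mu(X_\lambda)\lesssim\mu(X_\lambda)^{3/8}(\log N)^{1/4}$, that is,
\[
\lambda^{16/5}\mu(X_\lambda)\lesssim(\log N)^{2/5}.
\]
Consequently
\[
\int|Eg|^p\,d\mu\le N^{-p}|\mu|+p\int_{1/N}^2\lambda^{p-1}\mu(X_\lambda)\,d\lambda
\lesssim(\log N)^{7/5}.
\]
Taking the $p$-th root completes the proof.
\end{proof}

\section{Proof of Theorem \ref{bilinear}}\label{S3}

Fix a real function $b\in C_c^\infty(B(0,1))$ equal to $1$ on
$[-\frac12,\frac12]^2$, and let $a=b(\cdot-\omega)$. For a finite measure $\mu$
on $\R^3$, let $T_\mu$ be the Hilbert--Schmidt operator on $L^2(\R^2)$ with
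kernel
\[
T_\mu(\xi,\eta)=a(\xi)b(\eta)\,\check\mu(\tilde\xi-\tilde\eta),
\qquad\text{and put}\qquad[\mu]:=\|T_\mu^*T_\mu\|_{HS}^{1/2}.
\]
The form in Theorem \ref{bilinear} equals
$\iint T_\mu(\xi,\eta)g_1(\xi)\overline{g_2(\eta)}\,d\xi\,d\eta$, and
$\|T_\mu\|\le[\mu]$. So it suffices to prove that, for admissible $\mu$,
\begin{equation}\label{goal}
[\mu]^4\lesssim|\mu|^{3/2}\log(2+|\mu|).
\end{equation}

For finite measures $H,H'$ on $\R^3\times\R^3$ define the sesquilinear form
\[
\Lambda(H,H'):=\int_{\R^8}\Psi\;
\check H(\tilde\xi_1-\tilde\eta_1,\tilde\xi_2-\tilde\eta_2)\,
\overline{\check H'(\tilde\xi_1-\tilde\eta_2,\tilde\xi_2-\tilde\eta_1)}
\,d\xi_1d\xi_2d\eta_1d\eta_2,
\]
where $\Psi=a(\xi_1)^2a(\xi_2)^2b(\eta_1)^2b(\eta_2)^2$. Writing
$T_j=T_{\mu_j}$, we have
$\Lambda(\mu_1\otimes\mu_2,\mu_3\otimes\mu_4)=\tr(T_1T_4^*T_2T_3^*)$. By
Cauchy--Schwarz this is at most $\|T_1T_4^*\|_{HS}\|T_2T_3^*\|_{HS}$ in
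modulus, and
$\|T_iT_j^*\|_{HS}^2=\tr(T_i^*T_iT_j^*T_j)\le[\mu_i]^2[\mu_j]^2$. Thus
\begin{equation}\label{holder}
\Lambda(\mu\otimes\mu,\mu\otimes\mu)=[\mu]^4,\qquad
|\Lambda(\mu_1\otimes\mu_2,\mu_3\otimes\mu_4)|\le[\mu_1][\mu_2][\mu_3][\mu_4].
\end{equation}

\subsection{Decay in the time separation}

\begin{lemma}\label{key}
\textbf{(1)} For every Schwartz function $h$ on $\R^3\times\R^3$,
\[
|\Lambda(h,h)|\lesssim\iint\frac{|h(z,z')|^2}{1+|t-t'|}\,dz\,dz' .
\]
\textbf{(2)} If $\mu$ is admissible and $H$ is a measure with
$0\le H\le\mu\otimes\mu$, then
\[
|\Lambda(H,H)|\lesssim\int\frac{dH(z,z')}{1+|t-t'|}.
\]
\end{lemma}

\begin{proof}
\textbf{(1)} \emph{Change of variables.} We make the orthogonal substitution
\begin{align*}
\xi_1&=\tfrac12(W+S+U+V),&\eta_1&=\tfrac12(W-S-U+V),\\
\xi_2&=\tfrac12(W+S-U-V),&\eta_2&=\tfrac12(W-S+U-V).
\end{align*}
On the support of $\Psi$, each of $|U|$, $|V|$, $|S-\omega|$, $|W-\omega|$ is
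at most $2$. In particular $\sigma:=|S|$ lies in $[8,24]$. Put
\[
\bs=(S,\,S\cdot W+U\cdot V),\quad
\bu=(U,\,U\cdot W+S\cdot V),\quad
\bv=(V,\,V\cdot W+S\cdot U).
\]
The identity $|\xi|^2-|\eta|^2=(\xi-\eta)\cdot(\xi+\eta)$ gives
\[
\tilde\xi_1-\tilde\eta_1=\bs+\bu,\quad\tilde\xi_2-\tilde\eta_2=\bs-\bu,\quad
\tilde\xi_1-\tilde\eta_2=\bs+\bv,\quad\tilde\xi_2-\tilde\eta_1=\bs-\bv .
\]
So the integrand of $\Lambda(h,h)$ is $\Psi\,G_\bs(\bu)\overline{G_\bs(\bv)}$,
where $G_\bs(\bu):=\check h(\bs+\bu,\bs-\bu)$.

For fixed $S$, rotate the coordinates of $\R^2$ so that $S=(\sigma,0)$, and
write $U=(u_1,u_2)$, $V=(v_1,v_2)$. Replace $W$ by $(\rho,w)\in\R^2$ through
\begin{equation}\label{shear}
W=\sigma^{-1}\bigl(\rho-u_1v_1-u_2v_2,\;w+u_1v_2+u_2v_1\bigr),
\qquad dW=\sigma^{-2}d\rho\,dw .
\end{equation}
Then $\bs=(S,\rho)$. In $U\cdot W$ the two terms containing $v_2$ cancel, and
\eqref{shear} is symmetric in $U$ and $V$. We find
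$\bu=P(U,v_1,w)$ and $\bv=P(V,u_1,w)$, where
\begin{equation}\label{P}
P(U,v_1,w):=\Bigl(U,\;\frac{\rho u_1+wu_2+v_1(\sigma^2-u_1^2+u_2^2)}{\sigma}\Bigr).
\end{equation}
This is the point of the substitution: $\bu$ does not depend on $v_2$, and
$\bv$ does not depend on $u_2$. We have obtained
$\Lambda(h,h)=\int_{8\le|S|\le24}\Lambda_\bs\,d\bs$, with
\[
\Lambda_\bs=\int\psi_\bs(U,V,w)\,G_\bs(P(U,v_1,w))\,
\overline{G_\bs(P(V,u_1,w))}\,dU\,dV\,dw .
\]
Here $\psi_\bs$ is $\sigma^{-2}\Psi$ in the new variables. It is supported in
the box $[-2,2]^4\times[-600,600]$, and each of its derivatives in $(U,V,w)$
is bounded uniformly in $\bs$ and $\omega$.

\emph{Cauchy--Schwarz.} By Fourier inversion, $\psi_\bs$ is a superposition of
the characters $e^{i(k\cdot U-k'\cdot V+k''w)}$ with a density of $L^1$ norm
$O(1)$. For a single character, the integral over the box equals
\[
\int_\Omega e^{ik''w}\,\mathcal R_k(u_1,v_1,w)\,
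\overline{\mathcal R_{k'}(v_1,u_1,w)}\,du_1dv_1dw,
\]
where $\Omega=[-2,2]^2\times[-600,600]$ and
\[
\mathcal R_k(u_1,v_1,w):=\int_{-2}^2e^{ik\cdot U}G_\bs(P(U,v_1,w))\,du_2 .
\]
Since $\Omega$ is symmetric in $u_1$ and $v_1$, it follows that
\begin{equation}\label{CS}
|\Lambda_\bs|\lesssim\sup_k\|\mathcal R_k\|_{L^2(\Omega)}^2 .
\end{equation}

\emph{Plancherel.} By definition,
$G_\bs(\bu)=\iint e^{i\bs\cdot(z+z')+i\bu\cdot(z-z')}h(z,z')\,dz\,dz'$. We
integrate first in $z+z'$ and $x-x'$, keeping $\theta=t-t'$ fixed. This gives
\[
G_\bs(U,u_3)=\int_\R e^{iu_3\theta}F_\bs(U,\theta)\,d\theta,
\]
where $F$ is a partial Fourier transform of $h$ in five variables. By
Plancherel's theorem in those variables,
\begin{equation}\label{planch}
\iiint\frac{|F_\bs(U,\theta)|^2}{1+|\theta|}\,dU\,d\theta\,d\bs
=C\iint\frac{|h(z,z')|^2}{1+|t-t'|}\,dz\,dz' .
\end{equation}
Now fix $\bs$, $k$ and $u_1\in[-2,2]$. By \eqref{P},
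\[
\mathcal R_k(u_1,v_1,w)=\int_{-2}^2\int_\R
e^{i(w,v_1)\cdot\Xi(u_2,\theta)}F^\sharp(u_2,\theta)\,d\theta\,du_2,
\qquad
\Xi(u_2,\theta):=\frac\theta\sigma\bigl(u_2,\;\sigma^2-u_1^2+u_2^2\bigr),
\]
where $F^\sharp=e^{ik\cdot U+i\theta\rho u_1/\sigma}F_\bs(U,\theta)$ does not
depend on $(w,v_1)$. As $|U|^2\le8$ and $\sigma\ge8$, the ratio
$u_2/(\sigma^2-u_1^2+u_2^2)$ is strictly increasing in $u_2\in[-2,2]$. Hence
$\Xi$ is injective on $\{\theta\ne0\}$. Moreover,
\[
|\det D\Xi|=|\theta|\bigl(1-|U|^2/\sigma^2\bigr)\ge\tfrac78|\theta| .
\]
On $|\theta|>1$ we take $\Xi$ as the variable of integration and apply
Plancherel's theorem in $(w,v_1)$. The squared $L^2(\R^2)$ norm of this part of
$\mathcal R_k$ is $4\pi^2\iint_{|\theta|>1}|F^\sharp|^2/|\det D\Xi|$. On
$|\theta|\le1$ we use Cauchy--Schwarz and the boundedness of $\Omega$. Adding
the two parts and integrating in $u_1$, we get
\[
\|\mathcal R_k\|_{L^2(\Omega)}^2\lesssim
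\iint\frac{|F_\bs(U,\theta)|^2}{1+|\theta|}\,dU\,d\theta .
\]
The right side is unaffected by the rotation of coordinates. Together with
\eqref{CS} and \eqref{planch}, this proves (1).

\textbf{(2)} The form $\Lambda$ involves $\check H$ only on a fixed ball of
$\R^6$. Take a Schwartz function $\varphi$ with $\check\varphi=1$ on that
ball, and let $h=H*\varphi$. Then $\Lambda(H,H)=\Lambda(h,h)$. Every unit cube
of $\R^6$ has $H$-measure at most $1$, so $|h|\lesssim1$, and therefore
$|h|^2\lesssim H*|\varphi|$. Averaging the weight $(1+|t-t'|)^{-1}$ against
$|\varphi|$ increases it by at most a constant factor. So (2) follows from (1).
\end{proof}

\subsection{Spatial localization}

On a time interval of length $r$, distant cubes of side $r$ hardly interact.

\begin{lemma}\label{local}
Let $\mu$ be an admissible measure carried by $\R^2\times I$, where $I$ is a
half-open interval of length $r\ge1$. Partition this slab into cubes $Q$ of
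side $r$, and let $\mu_Q$ be the restriction of $\mu$ to $Q$. Then
\[
[\mu]^4\lesssim\sum_Q[\mu_Q]^4+|\mu| .
\]
\end{lemma}

\begin{proof}
Expand $[\mu]^4$ as the sum of
$\Lambda(\mu_{Q_1}\otimes\mu_{Q_2},\mu_{Q_3}\otimes\mu_{Q_4})$ over all
quadruples of cubes. Each cube belongs to $O(1)$ quadruples whose union has
diameter at most $300r$. By \eqref{holder} and the arithmetic-geometric mean
inequality, these quadruples contribute $O(\sum_Q[\mu_Q]^4)$.

For the other quadruples we integrate in the frequency variables first. With
$K_a=E(a^2)$ and $K_b=E(b^2)$, each term is the integral of
\begin{equation}\label{cycle}
K_a(z_1-z_3)\,K_b(z_3-z_2)\,K_a(z_2-z_4)\,K_b(z_4-z_1)
\end{equation}
over $Q_1\times\dots\times Q_4$ with respect to $\mu^{\otimes4}$. If $|t|\le r$
and $|x|\ge100r$, then $|x+2t\xi|\ge|x|/2$ on the supports of $a$ and $b$, and
integration by parts gives $|K_a(x,t)|+|K_b(x,t)|\lesssim|x|^{-7}$. The set
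$\{x_1,\dots,x_4\}$ has diameter $d\ge200r$. The four differences in
\eqref{cycle} form a cycle, so one of them has spatial length at least $d/2$.
Since the kernels are bounded, \eqref{cycle} is $O(d^{-7})$. By admissibility,
the set where $D\le d<2D$ has $\mu^{\otimes4}$-measure $O(|\mu|D^6)$ for
$D\ge r$. Summing over dyadic $D\ge r$ gives $O(|\mu|)$.
\end{proof}

\subsection{Proof of inequality \eqref{goal}}\label{absorb}

Fix $N\ge2$. Let $A$ be the least number, not smaller than $1$, such that
\[
[\mu]^4\le A|\mu|^{3/2}\quad\text{for all admissible $\mu$ with $|\mu|\le N$.}
\]
The trivial bound $[\mu]^4\lesssim|\mu|^4$ shows that $A$ is finite. We must
prove $A\lesssim\log N$.

Let $\mu$ be admissible with mass $m\in[1,N]$. Put $L=\kappa m^{1/2}$, where
$\kappa\ge1$ will be chosen at the end. Call an interval $J=[j,j')$ with
integer endpoints \emph{heavy} if $\mu(\R^2\times J)>L|J|$. There are finitely
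many heavy intervals. Let $I$ run over the connected components of their union,
and let $\mu_I$ be the restriction of $\mu$ to $\R^2\times I$. A minimal family
of heavy intervals with the same union covers each point at most twice, so
\begin{equation}\label{length}
\sum_I|I|\le2m/L .
\end{equation}
Set
\[
H:=\mu\otimes\mu-\sum_I\mu_I\otimes\mu_I,\qquad\Sigma:=\sum_I[\mu_I]^2 .
\]
Thus $H$ is the restriction of $\mu\otimes\mu$ to the pairs whose times do not
lie in a common component. Expanding $\Lambda(H,H)$ and using \eqref{holder},
we get $[\mu]^4\le|\Lambda(H,H)|+2[\mu]^2\Sigma+\Sigma^2$, and hence
\begin{equation}\label{split}
[\mu]^4\le2|\Lambda(H,H)|+6\Sigma^2 .
\end{equation}

\textbf{Pairs not in a common component.} Given $t$ and an integer $k\ge0$,
enclose $[t-2^k,t+2^k]$ in an interval $J$ as above of length at most
$3\cdot2^k$. If $J$ is heavy, then every $t'\in J$ lies in the same component
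as $t$. If not, then $\mu(\R^2\times J)\le3L2^k$. It follows that
\[
H\{|t-t'|\le2^k\}\le\min\{3L2^km,\;m^2\}.
\]
Since $L\ge1$ and $m\le N$, Lemma \ref{key} (2) gives
\begin{equation}\label{far}
|\Lambda(H,H)|\lesssim\sum_{k\ge0}\min\{Lm,\,2^{-k}m^2\}
\lesssim Lm\log N=\kappa\,m^{3/2}\log N .
\end{equation}

\textbf{Pairs in a common component.} We apply Lemma \ref{local} to $\mu_I$,
noting that $|I|\ge1$. A cube $Q$ of side $|I|$ has mass at most $|I|^2$, so
the definition of $A$ gives
$[\mu_Q]^4\le A|\mu_Q|^{3/2}\le A|I||\mu_Q|$. Therefore
$[\mu_I]^4\lesssim A|I||\mu_I|$. By Cauchy--Schwarz and \eqref{length},
\begin{equation}\label{near}
\Sigma^2\lesssim A\Bigl(\sum_I|I|\Bigr)\Bigl(\sum_I|\mu_I|\Bigr)
\le\frac{2Am^2}{L}=\frac{2A}{\kappa}\,m^{3/2}.
\end{equation}

Inequalities \eqref{split}, \eqref{far} and \eqref{near} show that
\[
[\mu]^4\le C_0\Bigl(\kappa\log N+\frac A\kappa\Bigr)|\mu|^{3/2}
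\]
with an absolute constant $C_0\ge2$. After enlarging $C_0$, the trivial bound
gives the same inequality when $|\mu|<1$. Hence
$A\le C_0(\kappa\log N+A/\kappa)$. We choose $\kappa=2C_0$. Since $A$ is
finite, $A\le4C_0^2\log N$. Taking $N=2+|\mu|$ proves \eqref{goal}. This
completes the proof of Theorem \ref{bilinear}, and with it the proofs of
Theorems \ref{weighted}, \ref{dyadic} and \ref{main}. \hfill$\Box$

\begin{remark}
Lemma \ref{key} can replace the bilinear restriction theorem because it implies
it. Let $g_1,g_2$ be as in Theorem \ref{bilinear}, with unit $L^2$ norms, and
let $\phi$ be a Schwartz function on $\R^3$. Part (1) with
$h=\phi\otimes\phi$ gives
\[
\Bigl|\int Eg_1\overline{Eg_2}\,\phi\,dz\Bigr|^4\le[\phi]^4\lesssim
\iint\frac{\|\phi(\cdot,t)\|_2^2\,\|\phi(\cdot,t')\|_2^2}{1+|t-t'|}\,dt\,dt' .
\]
By Young's inequality and duality, $\|Eg_1Eg_2\|_{L^q_tL^2_x}\le C_q$ for
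$4/3<q\le2$. Also $\|Eg_1Eg_2\|_{L^\infty_tL^1_x}\lesssim1$, so H\"older's
inequality bounds $Eg_1Eg_2$ in $L^{1+q/2}(\R^3)$. The exponent $1+q/2$
descends to $5/3$, which is the threshold in Tao's theorem \cite{T} for the
paraboloid in $\R^3$.
\end{remark}

\end{document}
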